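\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\varOmega}
\newcommand{\Ga}{\varGamma}
\newcommand{\vv}{{\bm v}}
\newcommand{\uu}{{\bm u}}
\newcommand{\ff}{{\bm f}}
\newcommand{\nn}{{\bm n}}
\newcommand{\ee}{{\bm e}}
\newcommand{\Ee}{{\bm E}}
\newcommand{\Ep}{{\bm\varPi}}
\newcommand{\bEp}{\overline{\bm\varPi}}
\newcommand{\Ss}{{\bm S}}
\newcommand{\Ww}{{\bm W}}
\newcommand{\Kk}{{\bm K}}
\newcommand{\Si}{{\bm\varSigma}}
\newcommand{\La}{{\bm\varLambda}}
\newcommand{\yy}{{\bm y}}
\newcommand{\pp}{{\bm\pi}}
\newcommand{\GM}{G_{\text{\sc m}}}
\newcommand{\wS}{w_{\text{\sc s}}}
\newcommand{\wL}{w_{\text{\sc l}}}
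\newcommand{\tpt}{\theta_{\text{\sc pt}}}
\newcommand{\ww}{\mathsf w}
\newcommand{\ds}{\mathsf d}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sD}{\mathscr D}
\newcommand{\sR}{\mathscr R}
\newcommand{\sK}{\mathscr K}
\newcommand{\sM}{\mathscr M}
\newcommand{\sE}{\mathscr E}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dev}{dev}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\LARGE\bf The thermomechanical Stefan problem with\\[.3em]
complete melting and without phase relaxation}

\bigskip\bigskip

\noindent{\bf Summary}\\
We study Roub\'\i\v cek's Eulerian model of a viscoelastic body that creeps,
fractures, melts and flows. Weak solutions were known only after two
modifications: the Maxwell viscosity was kept away from zero, and the Stefan
relation was relaxed by a kinetic law. Both are removed here, under a
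monotonicity condition in the mushy range. Energy-conserving weak solutions
exist as long as some part of the body is not molten. Without bulk forces they
are global if the available energy does not suffice to melt the whole body, and
an example shows that this threshold is sharp. If the stored energy is uniformly
convex in shear, solutions exist for all data and all times. They then have at
most countably many jumps, at which the totally molten body converts shear energy
into heat by an explicit rule. The main tool is a proof, along particle paths,
that the enthalpy does not oscillate in the mushy zone.

\smallskip
\noindent{\bf Keywords:} Stefan problem, complete melting, mushy region, Jeffreys
rheology, Eulerian formulation, phase-field fracture, Young measures, weak solutions.

\smallskip
\noindent AMS Classification: 35Q74, 35R37, 74R20, 76A10, 80A22.

\section{Introduction}

The classical Stefan problem describes melting and solidification of a body at
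rest, cf.\ the survey \cite{Visi08}. Models which let the melt flow, such as
\cite{BaCiDa21,FukKen05}, usually ignore the elasticity of the solid.
T.\,Roub\'\i\v cek \cite{Roub23} proposed a single {\it Eulerian model} for both
phases, in which the solid is viscoelastic and may creep and fracture. The
solid-liquid transition enters through the {\it Maxwell viscosity} $\GM$, which
depends on the enthalpy $w$ and drops to zero in the liquid.

The existence theorem in \cite[Sect.\,6]{Roub23} concerns a modification of this
model. First, the melting is {\it incomplete}, i.e.\ $\inf\GM>0$, because
otherwise the inelastic strain rate is not controlled. Second, the Stefan
relation is replaced by a {\it phase relaxation} in the spirit of \cite{Visi85},
which supplies the strong convergence of $w$ needed for $\GM(w)$. To our
knowledge, this has remained the only existence result for the model. Other
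systems whose mechanical response collapses on heating have been solved in
generalized senses in \cite{RocRos14} and recently in \cite{Owcz26}.

We treat the unmodified model: the enthalpy graph has a jump, and $\GM(w)=0$ for
$w\ge w_*$, typically in the whole liquid phase. We prove the following.
\begin{itemize}
\item Weak solutions exist and conserve energy as long as some part of the body
$\Om$ is not molten. Without bulk forces they are global if the available energy
is less than $w_*|\Om|$; see Theorem~\ref{thm}(i).
\item This threshold is sharp. Above it, a solid body may melt by its own creep
before its shear stress has relaxed, and then no weak solution is continuous in
time; see Proposition~\ref{prop}.
\item If the stored energy is uniformly convex in shear, global weak solutions
exist for all data, with at most countably many jumps given by an explicit rule;
see Theorem~\ref{thm}(ii). No defect measures occur.
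\end{itemize}
The semi-convex approximation of the stored energy postulated in \cite{Roub23} is
not needed either. In exchange we assume a monotonicity condition in the mushy
range, which the examples of \cite{Roub23} satisfy.

The central difficulty is that heat conduction gives no control of $w$ in the
{\it mushy zone}, where the temperature is constant. Volumetric heating does
create such zones \cite{BeMoPe86}. It is known in simpler settings that conduction
alone does not create them and does not change the enthalpy in them
\cite{GotZal91,OLea97}; for recent work on enthalpy solutions with mushy zones see
\cite{PaiVel26}. We prove a version of this principle for Young measures, along
particle paths, with $L^1$-sources and with no regularity of the conductivity. It
is akin to the fact that the absolutely continuous part of $\Delta u$ vanishes on
the level sets of $u$ \cite{AmPoRo20}, but it is proved differently, by one
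nonlinear test function and a Hardy inequality with a small constant. Propagating
a variance along the flow is an idea of \cite{LioMas00}. The decorrelation
arguments in Step~4 below are of the div-curl type \cite{Mura78}, and the jumps
resemble those of singularly perturbed gradient flows \cite{AgoRos17}.

The model and its energetics are recalled in Section~\ref{sec-model}. The
existence theorem is stated and proved in Section~\ref{sec-anal}, and the example
is given in Section~\ref{sec-ex}. Section~\ref{sec-rem} contains some comments
and the questions left open.

\section{The thermomechanical model and its energetics}\label{sec-model}

Let $\Om\subset\R^d$, $d=2,3$, be a bounded Lipschitz domain with boundary $\Ga$,
and let $I=[0,T]$ and $Q=I{\times}\Om$. The unknowns are the velocity $\vv$, the
elastic strain $\Ee\in\R^{d\times d}_{\rm sym}$, the inelastic strain rate
$\Ep\in\R^{d\times d}_{\rm dev}$ (symmetric and trace-free), the damage
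$\alpha\in[0,1]$, and the enthalpy $w\ge0$. We write $\ee(\vv)$ and $\Ww$ for the
symmetric and the skew part of $\nabla\vv$. A dot denotes the convective
derivative $\partial_t+\vv{\cdot}\nabla$, and
$\mathring\Ee=\dot\Ee-\Ww\Ee+\Ee\Ww$ is the Zaremba-Jaumann derivative. The
system of \cite[Sect.\,3--4]{Roub23} reads
\begin{subequations}\label{sys}\begin{align}
&\varrho\dot\vv+\frac\varrho2(\Div\vv)\vv=\Div\Big(\Si+\mathbb D\ee(\vv)
-\Div\big(\nu|\nabla\ee(\vv)|^{p-2}\nabla\ee(\vv)\big)\Big)+\ff,\label{sys-v}\\
&\mathring\Ee=\ee(\vv)-\Ep,\label{sys-E}\\
&\GM(w)\Ep-\varkappa\Delta\Ep=\dev\Ss,\label{sys-P}\\
&\partial\zeta(\alpha,w;\dot\alpha)+\varphi'_\alpha(\Ee,\alpha)\ni\kappa\Delta\alpha,\label{sys-a}\\
&\partial_tw+\Div\big(w\vv-\sK(\alpha,w)\nabla\theta\big)=\sD+\phi(\theta)\Div\vv,
\qquad\theta=\beta(w).\label{sys-w}
\end{align}\end{subequations}
Here $\varphi$ is the stored energy, and $\partial\zeta$ is the subdifferential of
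the dissipation potential in its last argument. The stresses and the dissipation
rate are
\begin{align*}
&\Si=\Ss+\Kk+\big(\varphi(\Ee,\alpha)+\phi(\theta)\big)\mathbb I,\qquad
\Ss=\varphi'_\Ee(\Ee,\alpha),\qquad
\Kk=\frac\kappa2|\nabla\alpha|^2\mathbb I-\kappa\nabla\alpha{\otimes}\nabla\alpha,\\
&\sD=\GM(w)|\Ep|^2+\sR,\qquad
\sR=\xi(\alpha,w;\dot\alpha)+\mathbb D\ee(\vv){:}\ee(\vv)+\nu|\nabla\ee(\vv)|^p
+\varkappa|\nabla\Ep|^2,
\end{align*}
with $\xi(\alpha,w;z)=z\,\partial\zeta(\alpha,w;z)$. (The arXiv version of
\cite{Roub23} prints $\Kk$ with the opposite sign; the energy balance requires
the present one.) With a latent heat $\ell>0$, a melting temperature $\tpt>0$ and
the Heaviside graph $H$, the thermal part of the model is
\[
\phi(\theta)=\widetilde\phi(\theta)-\ell\Big(\frac\theta\tpt-1\Big)^{\!+},\qquad
\beta^{-1}(\theta)=\widetilde\gamma(\theta)+\ell H(\theta-\tpt),\qquad
\widetilde\gamma(\theta)=\widetilde\phi(\theta)-\theta\widetilde\phi'(\theta).
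\]
Thus $\beta=\tpt$ on the {\it mushy range} $[\wS,\wL]$, where
$\wS=\widetilde\gamma(\tpt)$ and $\wL=\wS+\ell$. On $\Ga$ we prescribe
$\vv{\cdot}\nn=0$ with the natural conditions contained in \eqref{weak-v} below,
homogeneous Neumann conditions for $\Ep$ and $\alpha$, and
$\sK\nabla\theta{\cdot}\nn=h$. The initial data are $\vv_0$, $\Ee_0$, $\alpha_0$,
and $w_0$.

The effect of complete melting is seen by integrating \eqref{sys-P}:
\begin{equation}\label{y}
\yy(t):=\int_\Om\dev\Ss\dd x=\int_\Om\GM(w)\Ep\dd x.
\end{equation}
While some solid is left, \eqref{sys-P} determines $\Ep$. If $w\ge w_*$
everywhere, \eqref{y} becomes the constraint $\yy=0$, and the mean value of $\Ep$
is its multiplier. If this state is reached at a time $t_j$ with $\yy\ne0$, the
strain has to jump. We will show that the appropriate {\it jump rule} is
\begin{subequations}\label{jump}\begin{align}
&w(t_j^-)\ge w_*\ \text{ a.e.\ in }\Om,\qquad
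\Ee(t_j^+)=\Ee(t_j^-)-\La_j,\qquad w(t_j^+)=w(t_j^-)+q_j,\\
&\La_j\ \text{ minimizes }\ \La\mapsto\int_\Om
\varphi\big(\Ee(t_j^-)-\La,\alpha(t_j)\big)\dd x\ \text{ over constant }
\La\in\R^{d\times d}_{\rm dev},\\
&q_j=\frac1{|\Om|}\int_\Om\varphi\big(\Ee(t_j^-),\alpha(t_j)\big)
-\varphi\big(\Ee(t_j^+),\alpha(t_j)\big)\dd x.
\end{align}\end{subequations}
Let $\sM=\int_\Om\frac\varrho2|\vv|^2+\varphi(\Ee,\alpha)
+\frac\kappa2|\nabla\alpha|^2\dd x$ and $\sE=\sM+\int_\Om w\dd x$, and let $\sM_0$
and $\sE_0$ be their values at the initial data. The mechanical and the total
energy balances are
\begin{align}
&\sM(t)+\int_0^t\!\!\int_\Om\sD\dd x\dd t+|\Om|\sum_{t_j\le t}q_j
=\sM_0+\int_0^t\!\!\int_\Om\ff{\cdot}\vv-\phi(\theta)\Div\vv\dd x\dd t,\label{mech}\\
&\sE(t)=\sE_0+\int_0^t\!\!\int_\Om\ff{\cdot}\vv\dd x\dd t
+\int_0^t\!\!\int_\Ga h\dd S\dd t.\label{total}
\end{align}

\section{Analysis for complete melting by a semi-Galerkin approximation}\label{sec-anal}

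We omit the domain $\Om$ and the target space from the notation for Lebesgue and
Sobolev spaces, and write $\|\cdot\|_r$ for the norm of $L^r(\Om)$. A bar, as in
$\bEp$, denotes the spatial mean. We put
\[
V=\{\vv\in W^{2,p};\ \vv{\cdot}\nn=0\text{ on }\Ga\},\qquad
s[w]=\int_\Om(w_*-w)^+\dd x,
\]
so that $s[w]=0$ means that the body is totally molten. We assume, for some
$\epsilon>0$, that
\begin{subequations}\label{ass}\begin{align}\nonumber
&0\le\varphi\in C^2(\R^{d\times d}_{\rm sym}{\times}[0,1]),\quad
\varphi({\bm R}\Ee{\bm R}^\top,\alpha)=\varphi(\Ee,\alpha)\text{ for all rotations }{\bm R},\\
&\qquad|\varphi'_\Ee|^2\le(1{+}\varphi)/\epsilon,\quad
|\varphi'_\alpha|\le(1{+}|\Ee|^2)/\epsilon,\quad
\varphi'_\alpha(\Ee,0)\le0\le\varphi'_\alpha(\Ee,1),\label{ass-phi}\\\nonumber
&\widetilde\phi\in C([0,\infty))\cap C^1((0,\infty)),\quad
\widetilde\phi(0)=\widetilde\gamma(0^+)=0,\quad\widetilde\gamma\text{ is strictly increasing,}\\
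&\qquad\epsilon\theta-1/\epsilon\le\widetilde\gamma(\theta)\le(1{+}\theta)/\epsilon,\label{ass-th}\\\nonumber
&\GM\text{ is continuous and bounded, }\GM>0\text{ on }[0,w_*),\
\GM=0\text{ on }[w_*,\infty),\\
&\qquad\text{where }\wL\le w_*\le\infty,\label{ass-G}\\\nonumber
&\zeta\text{ is continuous},\quad\zeta(\alpha,w;0)=0,\quad
\epsilon z^2\le\zeta(\alpha,w;z)\le(1{+}z^2)/\epsilon,\\
&\qquad z\mapsto\zeta(\alpha,w;z)-\epsilon z^2\text{ is convex, and differentiable for }z\ne0,
\label{ass-z}\\
&\GM\text{ and }w\mapsto\xi(\alpha,w;z)-(1{+}z^2)w/\epsilon
\text{ are nonincreasing on }[\wS,\wL],\label{ass-mon}\\\nonumber
&\sK\text{ is continuous},\quad\epsilon\le\sK\le1/\epsilon,\quad p>d,\quad
\varrho,\kappa,\varkappa,\nu>0,\\
&\qquad\mathbb D\text{ is symmetric and positive definite on }\R^{d\times d}_{\rm sym},\\\nonumber
&\vv_0\in L^2,\quad\Ee_0,\alpha_0\in H^1,\quad0\le\alpha_0\le1,\quad0\le w_0\in L^1,\\
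&\qquad\ff\in L^1(I;L^2),\quad0\le h\in L^1(I{\times}\Ga).
\end{align}\end{subequations}
Isotropy of $\varphi$ and uniform convexity of $\zeta$ are used in \cite{Roub23}
as well; the new condition is \eqref{ass-mon}. The assumptions imply that
$\varphi\le C(1{+}|\Ee|^2)$, $|\varphi'_\Ee|\le C(1{+}|\Ee|)$ and
$|\partial\zeta|\le C(1{+}|z|)$, and that $\xi$ is continuous with
$\xi\ge\epsilon z^2$. Since $(\widetilde\phi/\theta)'=-\widetilde\gamma/\theta^2$,
we also have $|\phi(\theta)|\le C(1+\theta\ln(2{+}\theta))$. Only for the
continuation past total melting will we assume
\begin{equation}\label{conv}
\varphi''_{\Ee\Ee}\La{:}\La\ge\epsilon|\La|^2\ \text{ for }\La\in\R^{d\times d}_{\rm dev},\qquad
|\varphi''_{\Ee\Ee}|\le1/\epsilon,\qquad
|\varphi''_{\Ee\alpha}|^2\le(1{+}\varphi)/\epsilon.
\end{equation}

\begin{definition}[Weak solutions]\label{def}
Consider $(\vv,\Ee,\Ep,\alpha,w)$ together with an at most countable family of
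times $t_j\in[0,T)$, matrices $0\ne\La_j\in\R^{d\times d}_{\rm dev}$ and numbers
$q_j\ge0$, with $\sum_j(|\La_j|+q_j)<\infty$. This is a weak solution on $I$ if
the following holds, with $\theta=\beta(w)$.

{\rm(a)} We have $\vv\in C(I;L^2)\cap L^p(I;V)$, $\Ee\in L^\infty(I;H^1)$,
$\Ep\in L^1(I;H^1)$, $\alpha\in C(I;H^1)\cap H^1(I;L^2)$ with $0\le\alpha\le1$,
$\Delta\alpha\in L^2(Q)$, $\sD\in L^1(Q)$, $0\le w\in L^\infty(I;L^1)$, and
$\theta\in L^r(I;W^{1,r})$ for $1\le r<\frac{d+2}{d+1}$. In time, $\Ee$ (in $L^2$)
and $w$ (weakly in $L^1$) are right-continuous with left limits, and continuous
except at the $t_j$. Moreover $\Ee(0^-)=\Ee_0$, $w(0^-)=w_0$ and $\alpha(0)=\alpha_0$.

{\rm(b)} The relations \eqref{sys-P} and \eqref{sys-a} hold a.e., with the Neumann
conditions in the weak sense, and
$\mathring\Ee=\ee(\vv)-\Ep-\sum_j\La_j\delta_{t_j}$ in distributions. For all
$\widetilde\vv\in H^1(I;L^2)\cap L^p(I;V)$ and $\widetilde w\in C^1(\overline Q)$
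vanishing at $t=T$,
\begin{align}\nonumber
&\int_Q\varrho\Big((\vv{\cdot}\nabla)\vv+\frac12(\Div\vv)\vv\Big){\cdot}\widetilde\vv
-\varrho\vv{\cdot}\partial_t\widetilde\vv+\big(\Si{+}\mathbb D\ee(\vv)\big){:}\ee(\widetilde\vv)\\
&\qquad+\nu|\nabla\ee(\vv)|^{p-2}\nabla\ee(\vv)\,\vdots\,\nabla\ee(\widetilde\vv)\dd x\dd t
=\int_\Om\varrho\vv_0{\cdot}\widetilde\vv(0)\dd x+\int_Q\ff{\cdot}\widetilde\vv\dd x\dd t,
\label{weak-v}\\\nonumber
&\int_Q(\sK\nabla\theta-w\vv){\cdot}\nabla\widetilde w-w\partial_t\widetilde w
-\big(\sD+\phi(\theta)\Div\vv\big)\widetilde w\dd x\dd t\\
&\qquad=\int_\Om w_0\widetilde w(0)\dd x+\int_{I\times\Ga}h\widetilde w\dd S\dd t
+\sum_jq_j\int_\Om\widetilde w(t_j)\dd x.\label{weak-w}
\end{align}

{\rm(c)} For every $t\in I$ and every nondecreasing $\psi\in C^1([0,\infty);[-1,0])$
with bounded derivative, and with $B(w)=\int_0^w\psi(\beta(z))\dd z$,
\begin{align}\nonumber
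&\int_\Om B(w(t))\dd x+\int_0^t\!\!\int_\Om\psi'(\theta)\sK|\nabla\theta|^2-\psi(\theta)\sD\dd x\dd t\\
&\qquad\le\int_\Om B(w_0)\dd x+\int_0^t\!\!\int_\Om
\big(\psi(\theta)(\phi(\theta){-}w)+B(w)\big)\Div\vv\dd x\dd t.\label{CD}
\end{align}

{\rm(d)} The rule \eqref{jump} holds at every $t_j$.

\noindent If there is no $t_j$, we speak of a solution without jumps.
\end{definition}

Condition (c) is a renormalized Clausius-Duhem inequality of the kind used in
\cite{Feir04}. It is not a part of the definition in \cite{Roub23}.

\begin{theorem}\label{thm}
Let \eqref{ass} hold.

{\rm(i)} If $s[w_0]>0$, there is an interval $I^*\subset I$ of positive length
containing $0$, and a weak solution without jumps and with
$\Ep\in L^\infty([0,T'];H^1)$ on every $[0,T']\subset I^*$, such that
\[
\text{either }\ I^*=I\qquad\text{or}\qquad\inf_{t\in I^*}s[w(t)]=0.
\]
In particular, $I^*=I$ if $w_*=\infty$, or if $\ff=0$ and
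$\sE_0+\|h\|_{L^1(I\times\Ga)}<w_*|\Om|$.

{\rm(ii)} If also \eqref{conv} holds, there is a weak solution on the whole of $I$.

{\rm(iii)} Every weak solution satisfies \eqref{mech} and \eqref{total} for all $t$.
\end{theorem}

\noindent{\it Proof.} The proof has seven steps. We extend $\ff$ and $h$ by zero,
work on a longer interval, and restrict at the end. The right end point of $I$
therefore needs no attention.

\medskip{\it Step 1: Calculus along particle paths, and proof of {\rm(iii)}.}
Let $\vv\in L^p(I;V)$. As $V\subset C^1(\overline\Om)$, an extension of $\vv$ to
$\R^d$ generates a flow $X\mapsto{\bm x}(t,X)$ of $C^1$-diffeomorphisms. Since
$\vv{\cdot}\nn=0$, the indicator function of $\Om$ is a stationary solution of
the transport equation, so the flow maps $\Om$ onto itself. Put
$\widehat f(t,X)=f(t,{\bm x}(t,X))$ and $J=\det\nabla{\bm x}$. The convective
derivative becomes $\partial_t$, and $\partial_tJ=J\,\widehat{\Div\vv}$. By
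Gronwall's inequality, $\nabla{\bm x}$ and its inverse are bounded in terms of
$\|\vv\|_{L^1(I;C^1)}$. If $\vv_n\to\vv$ in $L^1(I;C^1(\overline\Om))$, the flows
and their inverses converge in $C(I;C^1(\overline\Om))$. Passing to Lagrangian
variables then preserves weak and strong convergence in Lebesgue spaces.

Let $\partial_t{\bm R}=\widehat\Ww{\bm R}$ with ${\bm R}(0)=\mathbb I$. Then
${\bm R}$ is a rotation, ${\bm R}\in L^\infty(I;W^{1,p})$, and \eqref{sys-E} reads
$\partial_t({\bm R}^\top\widehat\Ee{\bm R})
={\bm R}^\top(\widehat{\ee(\vv)}-\widehat\Ep){\bm R}$. Functions from $W^{1,p}$ are
multipliers of $H^1$. Hence \eqref{sys-E} is uniquely solvable and
\begin{equation}\label{E-bound}
\|\Ee\|_{L^\infty(I;H^1)}\le C\big(\|\Ee_0\|_{H^1}+\|\ee(\vv)-\Ep\|_{L^1(I;H^1)}\big),
\end{equation}
with $C$ depending on $\|\vv\|_{L^p(I;V)}$. The same holds with $L^\infty(\Om)$ in
place of $H^1$. By isotropy we obtain, apart from the jumps,
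\begin{equation}\label{chain-E}
\ddt\int_\Om\varphi(\Ee,\alpha)\dd x=\int_\Om\Ss{:}(\ee(\vv){-}\Ep)
+\varphi'_\alpha\dot\alpha+\varphi\Div\vv\dd x.
\end{equation}
If $\alpha\in L^\infty(I;H^1)\cap H^1(I;L^2)$ and its Neumann Laplacian lies in
$L^2(Q)$, then $\alpha\in C(I;H^1)$ and
\begin{equation}\label{chain-a}
\ddt\int_\Om\frac\kappa2|\nabla\alpha|^2\dd x
=\int_\Om\Kk{:}\ee(\vv)-\kappa\dot\alpha\Delta\alpha\dd x.
\end{equation}
Indeed, in Lagrangian variables the Dirichlet integral is a symmetric form $a_t$
whose coefficients $J(\nabla{\bm x})^{-1}(\nabla{\bm x})^{-\top}$ belong to
$W^{1,p}(I;C(\overline\Om))$. The usual chain rule for quadratic forms extends to
this case by taking difference quotients in the identity
\[
a_t(z,z)-a_{t'}(z',z')=a_t(z,z{-}z')+a_{t'}(z',z{-}z')+(a_t{-}a_{t'})(z,z'),
\qquad z=\widehat\alpha(t),\ z'=\widehat\alpha(t').
\]

For a weak solution, $\phi(\theta)\in L^2(I;L^1)$ by interpolation. Thus
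$\partial_t\vv\in L^{p'}(I;V^*)+L^1(I;L^2)$, and \eqref{sys-v} may be tested by
$\vv$. We add \eqref{chain-E} and \eqref{chain-a}, and use \eqref{sys-P} tested by
$\Ep$, \eqref{sys-a} tested by $\dot\alpha$, and \eqref{jump}. This gives
\eqref{mech}. Adding \eqref{sys-w} tested by $1$ gives \eqref{total}.

\medskip{\it Step 2: Approximation.}
Let $V_n\subset V$ be increasing finite-dimensional subspaces with dense union.
Let $\beta_n\in C^1(\R)$ satisfy $\beta_n(0)=0$ and
$0<\inf\beta_n'\le\sup\beta_n'<\infty$, converge to $\beta$ locally uniformly on
$[0,\infty)$, and obey $w/C-C\le\beta_n(w)\le C(1{+}w)$ there. Let $\phi_n$ be
$\phi$ truncated at $\pm n$, with $\phi_n=0$ for negative arguments. We test
\eqref{sys-v} only by $V_n$. We replace $\beta$, $\phi$, $h$, $w_0$ by $\beta_n$,
$\phi_n$, $h_n=\min(h,n)$, $\min(w_0,n)$, and we replace $\sR$ in \eqref{sys-w} by
$\min(\sR,n)$. The datum $\vv_0$ is projected on $V_n$, and $\Ee_0$ is truncated
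componentwise. Finally, $\GM(w)$ is replaced by
\begin{equation}\label{Gn}
G_n=\GM(w)+\frac1n+\big(\eps_*-s[w(t)]\big)^+.
\end{equation}
Two cases are treated simultaneously:
\begin{itemize}
\item[(A)] $\eps_*>0$ is fixed. (If $w_*=\infty$, the last term in \eqref{Gn} is absent.)
\item[(B)] $\eps_*=0$, $w_*<\infty$, and \eqref{conv} holds.
\end{itemize}

We first record three estimates for the Neumann problem
$G\Ep-\varkappa\Delta\Ep=\dev\Ss$ with $0\le G\le C$ and $\|\Ss\|_2\le C$. Let
$m=\int_\Om G\dd x>0$ and $N=\int_\Om G|\Ep|^2\dd x$, and let
$\pp=\frac1m\int_\Om G\Ep\dd x$ be the weighted mean. Then
\begin{equation}\label{ell}
\|\Ep\|_{H^1}\le C_\eps\ \text{ if }m\ge\eps,\qquad
\|\nabla\Ep\|_2^2\le C+C\sqrt m\,N,\qquad
\|\Ep-\pp\|_\infty^2\le C(1{+}N).
\end{equation}
The first one is coercivity. The second follows on testing by $\Ep-\bEp$, since
$\|G\Ep\|_{4/3}^2\le C\sqrt m\,N$ and $H^1\subset L^4$. The third is Stampacchia's
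estimate $\|\Ep-\bEp\|_\infty\le C\|\Delta\Ep\|_2$, valid for $d\le3$.

We solve the approximate problem by Schauder's theorem. Fix a large $R$, and let
$(\widetilde\vv,\widetilde\Ss,\widetilde\alpha,\widetilde w)$ be given in
$C(I;V_n)\times L^2(Q)\times L^2(Q)\times L^2(Q)$. In $G_n$, $\zeta$ and $\sK$ we
use $\widetilde w^+$, and $\widetilde\alpha$ cut off to $[0,1]$. Put
\[
c_1(t)=\min\big(1,R/\|\widetilde\vv(t)\|_2\big),\qquad
c_2(t)=\min\big(1,R/\|\widetilde\Ss(t)\|_2\big),\qquad\uu=c_1\widetilde\vv.
\]
We solve the following problems in turn, with $\uu$ as the velocity in 2--4.
\begin{enumerate}
\item The equation $G_n\Ep-\varkappa\Delta\Ep=c_2\dev\widetilde\Ss$. By \eqref{ell},
$\Ep$ is bounded in $L^\infty(I;H^1\cap L^\infty)$.
\item The equation $\mathring\Ee=\ee(\uu)-\Ep$. By Step~1, $\Ee$ is bounded in the same space.
\item The inclusion $\partial\zeta(\widetilde\alpha,\widetilde w;\dot\alpha)
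+\varphi'_\alpha(\Ee,\alpha)\ni\kappa\Delta\alpha$. In Lagrangian variables it is
doubly nonlinear, with a linear symmetric elliptic part which is Lipschitz in
time. It is solved by incremental minimization, cf.\ \cite{ColVis90}, with
$\varphi(\Ee,\cdot)$ extended affinely outside $[0,1]$. By the sign conditions in
\eqref{ass-phi}, cutting a competitor off to $[0,1]$ does not increase the
incremental functional, so $0\le\alpha\le1$. Comparison with the preceding time
level gives a bound in $L^\infty(I;H^1)\cap H^1(I;L^2)$, and the Euler-Lagrange
equation bounds $\Delta\alpha$ in $L^2(Q)$. The limit is identified by
\eqref{chain-a} and monotonicity. The solution is unique: test the difference of
two solutions by its convective derivative, and use \eqref{ass-z},
\eqref{chain-a}, the boundedness of $\Ee$, and Gronwall's inequality.
\item The linear heat equation with the flux
$-\sK(\widetilde\alpha,\widetilde w)\beta_n'(\widetilde w)\nabla w$ and the bounded
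source $G_n|\Ep|^2+\min(\sR,n)+\phi_n(\beta_n(\widetilde w))\Div\uu$. Here $\sR$ is
evaluated at $\widetilde\vv$, $\Ep$ and $(\widetilde\alpha,\widetilde w;\dot\alpha)$.
\item The Galerkin system for $\vv$, with $\Si$ replaced by $c_1\Si$ and evaluated
at $\Ee$, $\alpha$ and $\phi_n(\beta_n(\widetilde w))$.
\end{enumerate}
All bounds are independent of the given data. By the Aubin-Lions and
Arzel\`a-Ascoli theorems, the map
$(\widetilde\vv,\widetilde\Ss,\widetilde\alpha,\widetilde w)\mapsto
(\vv,\varphi'_\Ee(\Ee,\alpha),\alpha,w)$ has a relatively compact range. It is
continuous because each problem is uniquely solvable and stable. For the third
one, the strong convergence of $\nabla\alpha$ and $\dot\alpha$ follows as in
Step~4(c) and (e) below, where now the coefficients converge in measure. Hence
there is a fixed point.

At a fixed point $w\ge0$, by a test with $w^-$. We have
$c_1\Si{:}\ee(\vv)=\Si{:}\ee(\uu)$ and
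$\int_\Om\Ss{:}\Ep\dd x\ge\int_\Om G_n|\Ep|^2+\varkappa|\nabla\Ep|^2\dd x$. So the
calculation of Step~1 gives \eqref{total} with ``$\le$''. This bounds $\|\vv(t)\|_2$
and $\|\Ss(t)\|_2$ independently of $R$, whence $c_1=c_2=1$ for large $R$.

We thus have approximate solutions $(\vv_n,\Ee_n,\Ep_n,\alpha_n,w_n)$, with
$\theta_n=\beta_n(w_n)$. They satisfy the analogue of \eqref{mech} without jumps,
and that of \eqref{total} as an inequality. Moreover,
$w_n\in L^2(I;H^1)\cap H^1(I;(H^1)^*)$. For every bounded Lipschitz function
$\varTheta=\varTheta(t,x,\ww)$ with a primitive $B$ in $\ww$, the chain rule gives
\begin{align}\nonumber
&\ddt\int_\Om B(\cdot,w_n)\dd x
+\int_\Om\sK_n\nabla\theta_n{\cdot}\nabla\big[\varTheta(\cdot,w_n)\big]\dd x\\
&\qquad=\int_\Om\big(\varTheta g_n+B\Div\vv_n+\dot B\big)(\cdot,w_n)\dd x
+\int_\Ga h_n\varTheta(\cdot,w_n)\dd S.\label{ren}
\end{align}
Here $\sK_n=\sK(\alpha_n,w_n)$, the derivative $\dot B$ is taken at fixed $\ww$, and
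\[
g_n=G_n|\Ep_n|^2+\min(\sR_n,n)+\big(\phi_n(\theta_n)-w_n\big)\Div\vv_n.
\]
In particular, the analogue of \eqref{CD} holds.

\medskip{\it Step 3: A-priori estimates.}
The total energy bounds $\vv_n$, $\Ss_n$, $\nabla\alpha_n$ in $L^\infty(I;L^2)$,
and $\varphi(\Ee_n,\alpha_n)$, $w_n$, $\theta_n$ in $L^\infty(I;L^1)$. Let
$M=1+\int_QG_n|\Ep_n|^2+\sR_n\dd x\dd t$. The second derivatives of $\vv$ are
linear combinations of the entries of $\nabla\ee(\vv)$, so
$\|\vv_n\|_{L^p(I;V)}^p\le CM$. Take $\psi(\theta)=-(1{+}\theta)^{-1/3}$ in
\eqref{CD}. The factor multiplying $\Div\vv_n$ is then at most $C(1{+}w_n)$ in
modulus, so
\[
\|(1{+}\theta_n)^{1/3}\|_{L^2(I;H^1)}^2\le CM^{1/p}.
\]
We have $H^1\subset L^6$ and
$\int_\Om(1{+}\theta_n)^{7/6}\dd x\le\|1{+}\theta_n\|_1^{5/6}\|1{+}\theta_n\|_2^{1/3}$.
Therefore $(1{+}\theta_n)^{7/6}$, and with it $\phi_n(\theta_n)$, is bounded in
$L^2(I;L^1)$ by $CM^{1/(2p)}$. Now \eqref{mech} gives $M\le C+CM^{3/(2p)}$. As
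$p>2$,
\begin{equation}\label{est}
M+\|\vv_n\|_{L^p(I;V)}+\|(1{+}\theta_n)^{7/6}\|_{L^2(I;L^1)}\le C.
\end{equation}
Only \eqref{mech}, \eqref{total} and \eqref{CD} have been used. So these bounds hold
also for every weak solution without jumps, with constants independent of $\GM$.

Now $g_n$ is bounded in $L^1(Q)$. For a Lipschitz function $\psi$ of finite
variation, \eqref{ren} with $\varTheta=\int_0^\ww|\psi'|$ yields
\begin{equation}\label{var}
\int_Q|\psi'(w_n)|\nabla\theta_n{\cdot}\nabla w_n\le C\operatorname{Var}\psi,
\qquad\text{in particular}\quad
\int_{\{a<\theta_n<b\}}|\nabla\theta_n|^2\le C(b-a).
\end{equation}
By the interpolation argument of \cite{BocGal89}, $\theta_n$ is bounded in
$L^r(I;W^{1,r})$ for $r<\frac{d+2}{d+1}$. Hence $w_n$ is uniformly integrable on
$Q$, and $\theta_n$ is bounded in $L^1(I{\times}\Ga)$. Call $B$ {\it admissible}
if $B(0)=0$ and $B'$ is Lipschitz with compact support in $\R$. For such $B$,
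\begin{equation}\label{B}
\partial_tB(w_n)+\Div\big(B(w_n)\vv_n\big)
=\Div\big(B'(w_n)\sK_n\nabla\theta_n\big)+R_n,\qquad
\|R_n\|_{L^1(Q)}\le C\operatorname{Var}B'.
\end{equation}
The flux on the right is bounded in $L^2(Q)$, and its normal trace $B'(w_n)h_n$ in
$L^1(I{\times}\Ga)$.

For a Lipschitz function $k=k(t)$, let $\varTheta$ in \eqref{ren} approximate
$-1_{\{\ww<k\}}$ through functions nondecreasing in $\ww$. As $h_n\ge0$, we get
\begin{equation}\label{minpr}
\ddt\int_\Om(k-w_n)^+\dd x\le\int_{\{w_n<k\}}k'-G_n|\Ep_n|^2
+\big(k-\phi_n(\theta_n)\big)\Div\vv_n\dd x.
\end{equation}
If $w_*<\infty$, then $s_n(t):=s[w_n(t)]$ consequently satisfies
\begin{equation}\label{sn}
s_n'+\int_\Om\GM(w_n)|\Ep_n|^2\dd x\le C\|\Div\vv_n\|_\infty.
\end{equation}
From now on we pass to subsequences without comment. By Helly's theorem,
$s_n\to s$ pointwise, with $s$ of bounded variation.

Let $m_n$, $N_n$, $\pp_n$ be as in \eqref{ell} with $G=G_n$, and let
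$\yy_n=\int_\Om\dev\Ss_n\dd x=m_n\pp_n$. By \eqref{ass-G}, $s_n\ge\eps$ implies
$m_n\ge c(\eps)>0$. In case (A) we therefore have $m_n\ge c>0$ on $I$; if
$w_*=\infty$, this follows from $\int_\Om w_n\dd x\le C$. So $\Ep_n$ is bounded in
$L^\infty(I;H^1)$, and we put $Z=\emptyset$. In case (B) we define the set of
{\it totally molten times}
\[
Z=\{t\in I;\ s(t^+)=0\}.
\]
By \eqref{sn}, $s_n(t)\ge s_n(t')-C(t'{-}t)^{1/p'}$ for $t<t'$. Hence each point of
$I\setminus Z$ has a neighbourhood on which $s_n\ge c>0$ for large $n$. Thus $Z$ is
closed, and $\Ep_n$ is bounded in $L^\infty_{\rm loc}(I{\setminus}Z;H^1)$. For
a.a.\ $t\in Z$ we have $s_n(t)\to0$ and $m_n(t)\to0$.

In case (B) we still need to bound $\pp_n$. Isotropy gives
$\varphi''_{\Ee\Ee}(\Ww\Ee-\Ee\Ww)=\Ww\Ss-\Ss\Ww$. Differentiating $\yy_n$, we find
\begin{align*}
\yy_n'={}&-\dev\int_\Om\varphi''_{\Ee\Ee}\pp_n\dd x\\
&+\dev\int_\Om\varphi''_{\Ee\Ee}\big(\ee(\vv_n)-\Ep_n+\pp_n\big)
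+\varphi''_{\Ee\alpha}\dot\alpha_n+\Ww_n\Ss_n-\Ss_n\Ww_n+\Ss_n\Div\vv_n\dd x.
\end{align*}
By \eqref{conv}, \eqref{ell} and \eqref{est}, the modulus $b_n$ of the second line
is bounded in $L^2(I)$. Since $\yy_n$ is a positive multiple of $\pp_n$,
\begin{equation}\label{yn}
|\yy_n|'+\epsilon|\Om|\,|\pp_n|\le b_n\quad\text{a.e.\ on }I.
\end{equation}
So $\pp_n$ is bounded in $L^1(I)$, and $\yy_n$ in $W^{1,1}(I)$.

In both cases $\Ep_n$ is thus bounded in $L^1(I;H^1)$. By \eqref{E-bound}, $\Ee_n$
is bounded in $L^\infty(I;H^1)\cap W^{1,1}(I;L^2)$. It follows that $\alpha_n$ is
bounded in $H^1(I;L^2)$ and, by \eqref{sys-a}, $\Delta\alpha_n$ in $L^2(Q)$.

\medskip{\it Step 4: Convergence of the temperature and of the mechanical part.}
Let $\langle\cdot\rangle$ denote the average with respect to the Young measure
generated by $w_n$, whose variable we write as $\ww$. Put $w=\langle\ww\rangle$.
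Nothing in this step uses strong convergence of $w_n$.

(a) {\it Temperature.} For admissible $B$, by \eqref{B} and the Aubin-Lions-Simon
theorem \cite{Simo87}, $B(w_n)\to\langle B\rangle$ strongly in $L^2(I;(H^1)^*)$.
By approximation, this holds for every bounded continuous $B$. Since
$\min(\theta_n,k)$ is bounded in $L^2(I;H^1)$, the choice $B=\beta_k:=\min(\beta,k)$
gives $\langle\beta_k^2\rangle=\langle\beta_k\rangle^2$. Hence $\beta$ is constant
on the support of the Young measure, and $\theta_n\to\theta=\beta(w)$ in measure.
By \eqref{est}, $\phi_n(\theta_n)\to\phi(\theta)$ in $L^2(I;L^1)$. Also, for
a.a.\ $t$,
\[
G_n(t)\to G(t):=\langle\GM\rangle(t)+\delta(t)\quad\text{weakly* in }L^\infty(\Om),
\qquad\delta(t)=(\eps_*-s(t))^+.
\]

(b) {\it Velocity.} The functions $t\mapsto\int_\Om\vv_n{\cdot}\widetilde\vv\dd x$
are equicontinuous for each $\widetilde\vv\in\bigcup_kV_k$. So $\vv_n(t)\to\vv(t)$
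weakly in $L^2$ for all $t$. As $V\subset C^1(\overline\Om)$ compactly, Ehrling's
lemma gives $\vv_n\to\vv$ in $L^p(I;C^1(\overline\Om))$.

(c) {\it Strain and damage.} By \cite{Simo87}, $\Ee_n\to\Ee$ in $L^q(I;L^4)$ for all
$q<\infty$, and $\alpha_n\to\alpha$ in $C(I;L^2)$. From
$\|\nabla(\alpha_n{-}\alpha)\|_2^2\le\|\Delta(\alpha_n{-}\alpha)\|_2\|\alpha_n{-}\alpha\|_2$
we get $\alpha_n\to\alpha$ in $L^q(I;H^1)$. Consequently $\Si_n\to\Si$ in
$L^2(I;L^1)$, while $\Ss_n$, $\varphi'_\alpha(\Ee_n,\alpha_n)$ and
$\vv_n{\cdot}\nabla\alpha_n$ converge strongly in $L^2(Q)$.

(d) {\it Hyperstress.} The limit satisfies \eqref{weak-v} with the hyperstress
replaced by its weak limit ${\bm H}$, and this equation may be tested by $\vv$.
Compare the result with the approximate equation tested by $\vv_n$. By (b), (c)
and lower semicontinuity of the kinetic energy at $T$,
\[
\limsup_{n\to\infty}\int_Q\nu|\nabla\ee(\vv_n)|^p\le\int_Q{\bm H}\,\vdots\,\nabla\ee(\vv).
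\]
Uniform monotonicity gives $\vv_n\to\vv$ in $L^p(I;V)$, and \eqref{weak-v} follows.

(e) {\it Damage rate.} Let $Y_n=\kappa\Delta\alpha_n-\varphi'_\alpha(\Ee_n,\alpha_n)$.
Apply \eqref{chain-a} to $\alpha_n$ and to $\alpha$. Lower semicontinuity at $T$
gives $\limsup\int_QY_n(\dot\alpha_n-\dot\alpha)\le0$. Let $\zeta'$ be the
derivative of $\zeta$ in $z$, set equal to $0$ at $z=0$. By \eqref{ass-z},
\[
2\epsilon\int_Q|\dot\alpha_n-\dot\alpha|^2\le
\int_Q\big(Y_n-\zeta'(\alpha_n,w_n;\dot\alpha)\big)(\dot\alpha_n-\dot\alpha).
\]
We show that the term with $\zeta'$ tends to zero. The function $\zeta'$ is
continuous in its first two arguments and bounded by $C(1{+}|z|)$. Up to errors
that are arbitrarily small in $L^2(Q)$ for large $n$, we can therefore replace
$\zeta'(\alpha_n,w_n;\dot\alpha)$ by a finite sum of terms $c(t,x)B(w_n)$, with
$c$ smooth and compactly supported and $B$ admissible or constant. By (c), we can
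replace $\dot\alpha_n-\dot\alpha$ by $\partial_t(\alpha_n-\alpha)$.

Let $z_n$ be $\alpha_n-\alpha$ truncated at $\pm\eps$. Then
$\partial_t(\alpha_n-\alpha-z_n)\to0$ in $L^1(Q)$, because it is bounded in $L^2(Q)$
and supported on sets whose measure tends to zero. Also $z_n\to0$ in $L^2(I;H^1)$,
so \eqref{B} gives $\limsup|\int_QcB(w_n)\partial_tz_n|\le C\eps$. As $\eps$ is
arbitrary, $\dot\alpha_n\to\dot\alpha$ in $L^2(Q)$.

(f) {\it Inelastic rate.} For a.a.\ $t\notin Z$, the sequence $\Ep_n(t)$ converges
weakly in $H^1$ to the unique solution $\Ep(t)$ of $G\Ep-\varkappa\Delta\Ep=\dev\Ss$.
The convergence is strong, by a test with $\Ep_n(t)$. So $\Ep_n\to\Ep$ in
$L^2_{\rm loc}(I{\setminus}Z;H^1)$.

On $Z$ we have $\|G_n\Ep_n\|_{4/3}^2\le C\sqrt{m_n}N_n\to0$ in measure. Hence
\begin{equation}\label{y0}
\int_\Om\dev\Ss\dd x=0\quad\text{for a.a.\ }t\in Z.
\end{equation}
Moreover, $\nabla\Ep_n(t)$ converges in $L^2$, in measure on $Z$, to the gradient of
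a solution of $-\varkappa\Delta\Ep=\dev\Ss$. The mean of this solution will be fixed
in Step~6. By \eqref{ell}, $\|\nabla\Ep_n\|_2^2\le C_\eps+\eps N_n$ for every
$\eps>0$, so these functions are uniformly integrable on $I$. Altogether,
$\nabla\Ep_n\to\nabla\Ep$ in $L^2(Q)$.

In particular, $\sR_n$ is uniformly integrable on $Q$. On compact subintervals of
$I\setminus Z$, the functions $g_n$ are uniformly integrable and
$g_n-g(\cdot,w_n)\to0$ in $L^1$, where
\begin{align*}
g(t,x,\ww)={}&(\GM(\ww){+}\delta)|\Ep|^2+\xi(\alpha,\ww;\dot\alpha)
+\mathbb D\ee(\vv){:}\ee(\vv)\\
&+\nu|\nabla\ee(\vv)|^p+\varkappa|\nabla\Ep|^2+(\phi(\theta){-}\ww)\Div\vv.
\end{align*}

\medskip{\it Step 5: Strong convergence of the enthalpy.}
Let $\chi(\ww)=\min(1,(\ww-\wS)^+/\ell)$ be the liquid fraction, and put
\[
\bar\chi=\langle\chi\rangle,\qquad\sigma=\langle\chi^2\rangle-\bar\chi^2,
\qquad\text{so that}\quad0\le\sigma\le\bar\chi(1-\bar\chi).
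\]
By Step~4(a), it suffices to prove $\sigma=0$. For a.a.\ $t\in Z$ we have
$\bar\chi=1$, because $w_*\ge\wL$. We work in Lagrangian variables and omit the hats.

(a) {\it For a.a.\ $X$, the function $\bar\chi(\cdot,X)$ has bounded variation on $I$.}
Use \eqref{B} with $B'=1$ on $[\wS,\wL]$, $B'=0$ outside $[\wS{-}\eps,\wL{+}\eps]$,
and $\operatorname{Var}B'=2$. Let $n\to\infty$ and then $\eps\to0$. The flux tends
to zero by \eqref{var}, and $B\to\ell\chi$. So $\partial_t(J\bar\chi)$ is a finite
measure on $Q$, and the claim follows by slicing.

(b) {\it A particle which is not above the melting temperature receives no latent
heat by conduction while it stays so.} More precisely, let
$[t',t'']\subset I\setminus Z$, and let $A$ be the set of those $X$ for which
$\theta(\cdot,X)\le\tpt$ a.e.\ on $(t',t'')$. Let $\psi_0$ be either
$1_{[\wS,\infty)}$ or $\chi$, and let $B_0=\int_0^\ww\psi_0$. We claim that, for
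a.a.\ $X\in A$,
\begin{equation}\label{key}
\partial_t\langle B_0\rangle\le\langle\psi_0g\rangle\ \text{ on }(t',t''),
\qquad\text{and}\qquad
\langle B_0\rangle(0^+)\le B_0(w_0)\ \text{ if }t'=0.
\end{equation}

Let $\eps_0>0$ be a small constant. By the theorems of Lebesgue and Egorov, $A$ is
exhausted up to a null set by compact sets $F\subset A$ with the following
property. There is $\rho_0>0$ such that every ball $\mathcal B$ centred in $F$ with
radius at most $2\rho_0$ lies in $\Om$ and satisfies
$|\mathcal B\setminus A|\le\eps_0|\mathcal B|$. Fix such an $F$, and put
$\ds(X)=\operatorname{dist}(X,F)$.

If $f\in H^1_{\rm loc}(\{\ds>0\})$ vanishes a.e.\ on $A\setminus F$, then
\begin{equation}\label{Hardy}
\int_{\{0<\ds<\rho_0\}}f^2\dd X\le C\sqrt{\eps_0}\int_{\{\ds>0\}}\ds^2|\nabla f|^2\dd X.
\end{equation}
Indeed, let $0<\ds(X)<\rho_0$ and let $\mathcal B$ be the ball around $X$ of radius
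$\ds(X)/4$. It lies in a ball of radius $2\ds(X)$ centred in $F$, so
$|\mathcal B\setminus A|\le8^d\eps_0|\mathcal B|$. The H\"older and
Sobolev-Poincar\'e inequalities give
\[
\int_{\mathcal B}f^2\le|\mathcal B\setminus A|^{1/2}\|f\|_{L^4(\mathcal B)}^2
\le C\sqrt{\eps_0}\int_{\mathcal B}\ds^2|\nabla f|^2.
\]
Summation over a Besicovitch cover proves \eqref{Hardy}.

Let $\psi$ be Lipschitz, nondecreasing, and equal to $\psi_0$ outside
$(\wS{-}\eps,\wS)$. Put $U_n(\ww)=(\beta_n(\ww)-\beta_n(\wL))^+$ and
$u_n=U_n(w_n)$, so that $u_n\to u=(\theta-\tpt)^+$. For $\rho,\lambda>0$ define
\begin{equation}\label{test}
\varTheta_n(X,\ww)=\frac{\rho^2\psi(\ww)+\lambda U_n(\ww)}
{\rho^2+\lambda U_n(\ww)+\ds(X)^2}\in[0,1].
\end{equation}
This function is nondecreasing in $\ww$, and it equals $\psi$ for $X\in F$. Let
$\eta=\eta(t)\ge0$ be smooth with compact support in $(t',t'')$, or in $[0,t'')$ if
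$t'=0$. We use \eqref{ren} with $\eta\varTheta_n$ transported by the flow of
$\vv_n$. In Lagrangian variables the conductivity is a uniformly elliptic and
bounded matrix.

On $\{w_n\le\wL\}$, the integrand of the conduction term is at least
$-C_\rho\eta|\nabla\theta_n|1_{\{w_n>\wS-\eps\}}$. By \eqref{var}, its integral
disappears as $n\to\infty$ and then $\eps\to0$. On $\{w_n>\wL\}$, write
$P=\rho^2+\lambda u_n+\ds^2$. Then
\[
\nabla\big[\varTheta_n(\cdot,w_n)\big]
=\frac{\lambda\ds^2}{P^2}\nabla u_n-\frac{2\ds(\rho^2{+}\lambda u_n)}{P^2}\nabla\ds.
\]
By Young's inequality, the integrand there is at least
\[
c\,\eta\frac{\lambda\ds^2|\nabla u_n|^2}{P^2}
-\frac C\lambda\,\eta\Big(\frac{\rho^2{+}\lambda u_n}P\Big)^21_{\{\ds>0\}},
\]
where $c$ and $C$ depend only on the ellipticity constants. On $\Ga$ we have
$\varTheta_n\le\min(1,(\rho^2{+}\lambda\theta_n)/\rho_0^2)$. Since $\theta_n$ is
bounded in $L^1(I{\times}\Ga)$, the boundary term tends to zero as
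$\rho,\lambda\to0$, uniformly in $n$.

For a function $\varTheta(X,\ww)$ with $B=\int_0^\ww\varTheta$, denote
\[
\mathscr L(\varTheta)=\int_Q\big\langle B\,\partial_t(J\eta)+J\eta\,\varTheta g\big\rangle\dd X\dd t
+\eta(0)\int_\Om B(X,w_0)\dd X.
\]
We let $n\to\infty$, using Step~4 and weak lower semicontinuity of the gradient
term. Then we let $\eps\to0$, and then $\rho\to0$, using dominated and monotone
convergence. The result is
\begin{equation}\label{L}
\mathscr L(\varTheta^\lambda)+o(1)\ge
c\int_I\!\int_{\{\ds>0\}}\!\eta\frac{\lambda\ds^2|\nabla u|^2}{(\lambda u{+}\ds^2)^2}
-\frac C\lambda\int_I\!\int_{\{\ds>0\}}\!\eta f_\lambda^2,
\qquad f_\lambda=\frac{\lambda u}{\lambda u{+}\ds^2},
\end{equation}
where $o(1)\to0$ as $\lambda\to0$. Here $\varTheta^\lambda=\psi_0$ on $F$, and
$\varTheta^\lambda=\lambda U/(\lambda U{+}\ds^2)$ off $F$, with
$U=(\beta(\ww)-\tpt)^+$. In particular, the gradient term in \eqref{L} is finite.

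For a.a.\ $t\in(t',t'')$, the function $f_\lambda$ vanishes a.e.\ on $A\setminus F$.
We have
\[
\ds|\nabla f_\lambda|\le\frac{\lambda\ds|\nabla u|}{\lambda u{+}\ds^2}+2f_\lambda,
\qquad\text{and}\qquad f_\lambda\le\lambda u/\rho_0^2\ \text{ on }\{\ds\ge\rho_0\}.
\]
For small $\eps_0$, \eqref{Hardy} therefore gives
\[
\frac1\lambda\int_{\{\ds>0\}}f_\lambda^2\le
C\sqrt{\eps_0}\int_{\{\ds>0\}}\frac{\lambda\ds^2|\nabla u|^2}{(\lambda u{+}\ds^2)^2}
+\frac2{\rho_0^2}\int_{\{\ds>0\}}uf_\lambda.
\]
We fix $\eps_0$ so small that the first term on the right is absorbed in \eqref{L}.
The time integral of the second one tends to zero with $\lambda$, by dominated
convergence. Also $\varTheta^\lambda\to1_F\psi_0$ boundedly. Hence
$\mathscr L(1_F\psi_0)\ge0$.

The same holds for every compact subset of $F$, so the inequality holds for
a.a.\ $X\in F$ separately, and for a countable dense set of $\eta$. Since
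$J(\cdot,X)$ is positive and absolutely continuous, this proves \eqref{key}.

There is a mirror statement for the set of $X$ with $\theta(\cdot,X)\ge\tpt$ a.e.\
on $(t',t'')$. One tests by $-\eta\varTheta_n$, where now
$U_n=(\beta_n(\wS)-\beta_n(\ww))^+$ and $\psi$ decreases from $1$ to $0$ on
$[\wL,\wL{+}\eps]$. The same calculation gives, for a.a.\ such $X$,
\begin{equation}\label{key2}
\ell\partial_t\bar\chi\ge\langle1_{[0,\wL]}g\rangle\ \text{ on }(t',t''),
\qquad\text{and}\qquad
\ell\big(1-\bar\chi(0^+)\big)\le(\wL-w_0)^+\ \text{ if }t'=0.
\end{equation}

(c) {\it Conclusion.} Fix $X$ outside a null set, so that (a) holds and
\eqref{key}--\eqref{key2} hold for all rational $t',t''$. Note that $\bar\chi<1$
implies $\theta\le\tpt$, in which case $\langle B_0\rangle$ equals $\ell\bar\chi$ or
$\frac\ell2\langle\chi^2\rangle$ for our two choices of $\psi_0$. Likewise,
$\bar\chi>0$ implies $\theta\ge\tpt$. Let $O$ be the open set of positive times
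$t\notin Z$ at which both $\bar\chi(t^-)$ and $\bar\chi(t^+)$ lie in $(0,1)$.
Almost everywhere outside $O$ we have $\bar\chi\in\{0,1\}$, and so $\sigma=0$.

On $O$, the Young measure is supported in $[\wS,\wL]$. By \eqref{key} and
\eqref{key2}, $\ell\partial_t\bar\chi=\langle g\rangle$ and
$\frac\ell2\partial_t\langle\chi^2\rangle\le\langle\chi g\rangle$ there. Using
\eqref{ass-mon}, we get
\[
\frac\ell2\partial_t\sigma\le\big\langle(\chi-\bar\chi)(g(\ww)-g(w))\big\rangle
\le\ell L\sigma,\qquad
L=\frac{1{+}\dot\alpha^2}\epsilon+|\Div\vv|.
\]
For a.a.\ $X$ we have $L(\cdot,X)\in L^1(I)$. By Gronwall's inequality, it remains
to show that $\sigma(a^+)=0$ at the left end point $a$ of each component of $O$.
This is clear if $\bar\chi(a^+)\in\{0,1\}$, so suppose $0<\bar\chi(a^+)<1$.
\begin{itemize}
\item If $a\in Z$, then $a$ is the left end point of one of the countably many
components of $I\setminus Z$. Since $s(a^+)=0$, we have $\bar\chi(a^+,X)=1$ for
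a.a.\ $X$. So this case does not occur.
\item If $0<a\notin Z$, then $\bar\chi(a^-)\in\{0,1\}$. If $\bar\chi(a^-)=0$, then
$\theta\le\tpt$ near $a$, and \eqref{key} excludes an upward jump. If
$\bar\chi(a^-)=1$, then $\theta\ge\tpt$ near $a$, and \eqref{key2} excludes a downward
jump. So this case does not occur either.
\item If $a=0\notin Z$, the initial inequalities in \eqref{key} and \eqref{key2} give
$w_0=\wS+\ell\bar\chi(0^+)$, and then $\langle\chi^2\rangle(0^+)\le\bar\chi(0^+)^2$.
Thus $\sigma(0^+)=0$.
\end{itemize}
Hence $\sigma=0$, and $w_n\to w$ in $L^1(Q)$.

\medskip{\it Step 6: The totally molten times.}
This step concerns case (B) only. By Helly's theorem, $\yy_n\to\yy$ pointwise, and
$\yy$ agrees a.e.\ with $\int_\Om\dev\Ss\dd x$. We put $\yy(0^-)=\lim\yy_n(0)$ and
$s(0^-)=s[w_0]$. Let $\mathfrak m$, $\mu$, $\mathfrak p$, $\mathfrak n$ be the weak*
limits of the measures on $I$ with the respective densities
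\[
\int_\Om\GM(w_n)|\Ep_n|^2\dd x,\qquad\frac1n|\bEp_n|^2,\qquad|\pp_n|,\qquad|\yy_n||\pp_n|.
\]
Since $\Ep_n-\bEp_n$ is bounded in $L^2(Q)$ and so is $n^{-1/2}\Ep_n$,
\begin{equation}\label{unif}
\frac1n\big(|\Ep_n|^2-|\bEp_n|^2\big)\to0\quad\text{in }L^1(Q).
\end{equation}
Furthermore, $N_n=|\yy_n||\pp_n|+\int_\Om G_n|\Ep_n-\pp_n|^2\dd x$. The last
integral does not decrease when $\pp_n$ is replaced by $\bEp_n$, so it is at most
$C\sqrt{m_n}\|\nabla\Ep_n\|_2^2$. It is thus uniformly integrable and tends to zero
in $L^1(Z)$. Hence
\begin{equation}\label{mn}
\mathfrak m+|\Om|\mu=\mathfrak n\quad\text{on }Z.
\end{equation}
By \eqref{yn}, $|\yy|$ has no upward jumps. More precisely, for all $t_0$ and
$\eps>0$ there is a neighbourhood of $t_0$ on which, for large $n$,
\begin{equation}\label{two}
|\yy(t_0^+)|-\eps\le|\yy_n|\le|\yy(t_0^-)|+\eps.
\end{equation}
We split $Z$ into three disjoint sets:
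\[
Z_0=\{t\in Z;\ \yy(t^-)=0\},\qquad Z_1=\{t\in Z;\ \yy(t^+)\ne0\},\qquad
\mathcal J=Z\setminus(Z_0\cup Z_1).
\]
The set $\mathcal J$ consists of jump points of $\yy$, so it is countable. By
\eqref{y0}, $Z_1$ is a Lebesgue null set. We will use that the derivative of a
function of bounded variation does not charge the set where both its one-sided
limits vanish \cite[Prop.\,3.92]{AmFuPa00}.

(a) {\it We have $\mathfrak n(Z_0)=0$, and $\mathfrak p$ is absolutely continuous on $Z_0$.}
By \eqref{two}, $\mathfrak n(Z_0)\le\eps\mathfrak p(I)$ for every $\eps$. The limit
of \eqref{yn} is $|\yy|'+\epsilon|\Om|\mathfrak p\le b$ with $b\in L^2(I)$, and
$|\yy|'$ does not charge $Z_0$.

(b) {\it The measure $\mathfrak m$ is absolutely continuous on $Z$.}
The limit of \eqref{sn} is $s'+\mathfrak m\le C\|\Div\vv\|_\infty$. This proves the
claim on $\{t\in Z;\ s(t^-)=0\}$. The rest of $Z$ is countable, so we only have to
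exclude atoms.

Let $t_0\in Z$ and $\eps,\tau>0$. Put $t_\tau=\max(0,t_0-\tau)$, and let $\tau_n$ be
the first time in $[t_\tau,T]$ at which $s_n\le\eps$. Since $s(t_0^+)=0$, this time
exists for large $n$, and $\limsup\tau_n\le t_0$. On $[t_\tau,\tau_n)$ we have
$\|\Ep_n\|_{H^1}\le C_\eps$, and after $\tau_n$ we use \eqref{sn}. This gives
$\mathfrak m(\{t_0\})\le C_\eps\tau+\eps+C\tau^{1/p'}$. Letting $\tau\to0$ and then
$\eps\to0$ yields $\mathfrak m(\{t_0\})=0$.

(c) {\it Concentrated heat lifts the whole body above $w_*$.}
With $t_0$ and $\tau_n$ as in (b), we use \eqref{minpr} for $t\ge\tau_n$ with
\[
k(t)=w_*+\int_{\tau_n}^t\frac1n|\bEp_n|^2-C_*\|\Div\vv_n\|_\infty\dd t.
\]
By \eqref{est}, $k\le k_{\max}$ for a fixed $k_{\max}$. We choose $C_*$ as a bound for
$|k-\phi_n(\beta_n(\ww))|$ over $0\le\ww\le k\le k_{\max}$. Then \eqref{minpr} and
\eqref{unif} give $\int_\Om(k(t)-w_n(t))^+\dd x\le\eps+o(1)$. The integral of
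$\frac1n|\bEp_n|^2$ over $[t_\tau,\tau_n)$ tends to zero. Letting $n\to\infty$, and
then $\tau,\eps\to0$, we get for every $t>t_0$ that
\begin{equation}\label{lift}
\int_\Om\big(k_0(t)-w_n(t)\big)^+\dd x\to0,\qquad
k_0(t)=w_*+\mu([t_0,t))-C_*\int_{t_0}^t\|\Div\vv\|_\infty\dd t.
\end{equation}
Let $\mu^{\rm s}$ be the singular part of $\mu$. We apply de la Vall\'ee Poussin's
differentiation theorem \cite[Ch.\,IV]{Saks37} in the variable
$\int_0^t(1{+}\|\Div\vv\|_\infty)\dd t$. It shows that, for $\mu^{\rm s}$-a.a.\ $t_0$,
\[
\mu([t_0,t))\Big/\int_{t_0}^t\big(1{+}\|\Div\vv\|_\infty\big)\dd t\to\infty
\quad\text{as }t\downarrow t_0.
\]
For such $t_0\in Z$, \eqref{lift} shows that $s=0$ on a right neighbourhood of
$t_0$. This neighbourhood lies in $Z$, and so $\yy(t_0^+)=0$ by \eqref{y0}. Thus
$\mu^{\rm s}(Z_1)=0$.

Since $Z_1$ is a null set, (b) and (c) give $\mathfrak m(Z_1)=\mu(Z_1)=0$. Then
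$\mathfrak n(Z_1)=0$ by \eqref{mn}, and $\mathfrak p(Z_1)=0$ by \eqref{two}. Recall
that $\Ep_n$ is locally bounded in $H^1$ off $Z$, and that $\bEp_n-\pp_n$ is bounded
in $L^2(I)$. Writing $\mathcal J=\{t_j\}$, we conclude that
\begin{equation}\label{atoms}
\mathfrak m(Z)=0,\qquad\mu=\sum_jq_j\delta_{t_j},\qquad
\bEp_n\dd t\to\bEp\dd t+\sum_j\La_j\delta_{t_j}\ \text{ weakly*},
\end{equation}
with $\bEp\in L^1(I)$ and with summable $q_j$ and $\La_j$. This defines the mean of
$\Ep$ on $Z$.

\medskip{\it Step 7: Limit passage and conclusion.}
In case (A), all terms converge by Steps~4 and~5, and we obtain the equations with
$\GM(w)$ replaced by $\GM(w)+(\eps_*-s[w(t)])^+$. In case (B), $\GM(w)=0$ a.e.\ on
$Z{\times}\Om$, and Step~4(f) gives \eqref{sys-P}. By \eqref{unif} and \eqref{atoms},
\[
G_n|\Ep_n|^2\to\GM(w)|\Ep|^2+\sum_jq_j\delta_{t_j}\quad\text{weakly* as measures on }\overline Q.
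\]
This gives \eqref{weak-w}, while \eqref{atoms} gives the equation for $\Ee$. In both
cases, \eqref{sys-a} follows from the subgradient inequality, since $Y_n$ converges
weakly and $\alpha_n$, $w_n$, $\dot\alpha_n$ converge strongly.

To obtain the weak continuity of $w$, use \eqref{ren} with
$\varTheta=\min(1,(\ww-k)^+)$. It bounds $\int_\Om(w_n(t)-k-1)^+\dd x$ by the
integrals of $w_0$, $h$ and $|g_n|+w_n|\Div\vv_n|$ over the sets where the enthalpy
exceeds $k$. All these integrands are uniformly integrable, except $G_n|\Ep_n|^2$ in
case (B). For $k>w_*$, that term contributes at most $C/k+o(1)$, by \eqref{unif}.
So the family $\{w(t)\}$ is uniformly integrable. Together with \eqref{weak-w}, this
gives the one-sided continuity required in Definition~\ref{def}. The inequality
\eqref{CD} follows from \eqref{ren} by lower semicontinuity, first for a.a.\ $t$, and
then for all $t$ because $B$ is convex.

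It remains to check \eqref{jump}. The equations give the jumps $-\La_j$ of $\Ee$ and
$q_j$ of $w$. By \eqref{lift}, $w(t_j^+)\ge w_*+q_j$, i.e.\ $w(t_j^-)\ge w_*$. Since
$\yy(t_j^+)=0\ne\yy(t_j^-)$, we have $\La_j\ne0$, and by \eqref{conv} $\La_j$ is the
minimizer in \eqref{jump}. By \eqref{chain-E}, the derivative of
$\int_\Om\varphi(\Ee_n,\alpha_n)\dd x$ equals $-N_n$ plus uniformly integrable terms.
So the stored energy drops at $t_j$ by exactly $|\Om|q_j$. This proves (ii) for
$w_*<\infty$. For $w_*=\infty$, case (A) proves both (i) and (ii).

To prove (i) for $w_*<\infty$, use case (A) with $\eps_*=s[w_0]/2$. The function
$t\mapsto s[w(t)]$ is lower semicontinuous, because $w$ is weakly continuous. Let
$T_1$ be the first time at which $s[w]\le\eps_*$, or $T_1=T$ if there is none. Then
$T_1>0$, and on $[0,T_1]$ we have a solution of the original problem. If $T_1<T$ and
$s[w(T_1)]>0$, we restart from $T_1$, and so on. This procedure reaches $T$, or
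reaches a time with $s[w]=0$, or produces times $T_k$ with
$s[w(T_k)]\le2^{-k}s[w_0]$. This is the alternative in (i). Finally, for $\ff=0$,
\eqref{total} gives $s[w(t)]\ge w_*|\Om|-\sE_0-\|h\|_{L^1(I\times\Ga)}$, which proves
the last assertion of (i).\hfill$\Box$

\section{Necessity of the jumps}\label{sec-ex}

The energy threshold in Theorem~\ref{thm}(i) cannot be raised, and the jumps in
Theorem~\ref{thm}(ii) cannot be avoided, even for a body which is initially solid
and at rest. The reason is that creep heats only the solid. Once the solid has
received the heat needed to melt it, creep can dissipate no more shear energy.

\begin{proposition}\label{prop}
Let \eqref{ass} hold with $w_*<\infty$, $\varphi=\frac12|\Ee|^2$, $\ff=0$, $h=0$,
$\vv_0=0$ and $\alpha_0=1$. Let $\Ee_0\in\R^{d\times d}_{\rm dev}$ and $w_0\in[0,w_*)$
be constant, with
\[
\sE_0=\Big(\frac12|\Ee_0|^2+w_0\Big)|\Om|>w_*|\Om|.
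\]
There is $G_0>0$, depending only on the data other than $\GM$, such that no weak
solution on $I$ without jumps exists if $\sup\GM\le G_0$.
\end{proposition}

\noindent{\it Proof.} Suppose that such a solution exists. By the first part of
Step~3, $\Ee$ is bounded in $L^\infty(I;L^2)$, $\vv$ in $L^p(I;V)$, and $\sD$ in
$L^1(Q)$, by constants $C$ independent of $\GM$. Put $N=\int_\Om\GM(w)|\Ep|^2\dd x$.
In \eqref{CD}, let $\psi$ tend pointwise to $-1_{[0,\beta(w_*)]}$. As $w_*\ge\wL$, we
have $B(w)\to(w_*-w)^+-w_*$, and so
\begin{equation}\label{ex1}
\int_0^tN\dd t\le(w_*-w_0)|\Om|+Ct^{1/p'}.
\end{equation}
Here $\Ss=\Ee$, so \eqref{sys-E} gives $|\yy'+|\Om|\bEp|\le C\|\nabla\vv\|_\infty$. By
\eqref{y} and Poincar\'e's inequality,
\[
\yy{:}\bEp=N-\int_\Om\GM(w)\Ep{:}(\Ep-\bEp)\dd x\le N+C\sqrt{G_0N}\,\|\nabla\Ep\|_2.
\]
We integrate $\yy{:}\yy'$ in time, and use $\yy(0)=|\Om|\Ee_0$ and \eqref{ex1}:
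\[
\frac12|\yy(t)|^2\ge|\Om|^2\Big(\frac12|\Ee_0|^2+w_0-w_*\Big)-C\sqrt{G_0}-Ct^{1/p'}.
\]
Hence there are $c,t_0>0$ such that $|\yy|\ge c$ on $[0,t_0]$ for all small $G_0$. On
the other hand, \eqref{y} gives $|\yy|^2\le G_0|\Om|N$. So $c^2t_0\le CG_0$, which is
false for small $G_0$.\hfill$\Box$

\medskip
These data satisfy \eqref{conv}. A weak solution therefore exists by
Theorem~\ref{thm}(ii), and every weak solution has a jump.

\section{Concluding remarks}\label{sec-rem}

\begin{remark}[{\sl Admissible materials}]\upshape
The phase-field fracture energy of \cite[Sect.\,4]{Roub23},
\[
\varphi=\frac12K_{\text{\sc e}}({\rm tr}\,\Ee)^2+G_{\text{\sc e}}(\alpha)|\dev\Ee|^2
+\frac{G_{\text{\sc d}}}{2\kappa}(1{-}\alpha)^2,
\]
satisfies \eqref{ass-phi} if $0\le G_{\text{\sc e}}\in C^2$ and
$G_{\text{\sc e}}'(0)=0\le G_{\text{\sc e}}'(1)$. So Theorem~\ref{thm}(i) covers
complete melting together with complete damage. Condition \eqref{conv} holds if
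$\min G_{\text{\sc e}}>0$, as in the Ambrosio-Tortorelli approximation. The
dissipation potential $\zeta=\sigma_{\text{\sc f}}z^-+A(w)(z^+)^2+\epsilon z^2$ used
there, with $A\ge0$ bounded, continuous and nonincreasing, satisfies \eqref{ass-z}
and the condition on $\xi$ in \eqref{ass-mon}.
\end{remark}

\begin{remark}[{\sl The mushy zone}]\upshape
Step~5 also describes the solutions constructed here. Along almost every particle
path, the liquid fraction has bounded variation and never jumps into $(0,1)$. While
it stays in $(0,1)$, the enthalpy obeys the ordinary differential equation
$\dot w=\sD+(\phi(\tpt)-w)\Div\vv$. Condition \eqref{ass-mon} is used only to make
this equation forward unique.
\end{remark}

\begin{remark}[{\sl What is not proved}]\upshape
We do not know whether \eqref{ass-mon} can be dropped, nor whether solutions can be
continued past total melting without \eqref{conv}. Proposition~\ref{prop} concerns
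solutions which satisfy \eqref{CD}. The kinetic model with a positive relaxation
time is a different system and is not treated here. As in \cite{Roub23}, the
coefficients $\nu$ and $\varkappa$ are positive. For $\varkappa=0$ one expects shear
energy to be released on the melting front itself, which would change the Stefan
condition. That case remains open, and so does uniqueness.
\end{remark}

\end{document}
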